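\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Degree-similarity Determines Unicyclic Graphs]{A Short Proof that Degree-similarity Determines Unicyclic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C50}
\keywords{Degree-similar graph; unicyclic graph; graph isomorphism; similarity matrix}

\begin{abstract}
Graphs are called degree-similar when one invertible matrix conjugates the adjacency and degree matrices of the first to those of the second.
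Zhang and Fan answered a question of Godsil and Sun by showing that degree-similarity determines every unicyclic graph up to isomorphism.
We give a short proof of their theorem.
The nonzero entries of the conjugating matrix group the vertices of the two graphs into classes, and we find a class-preserving isomorphism by induction, deleting one class of leaves at a time.
The base case, a cycle of any length, follows from a single trace.
\end{abstract}

\maketitle

\section{Introduction}

We work with finite simple graphs and complex matrices.
The adjacency matrix of a graph $G$ is written $A(G)$, and the diagonal matrix of its degrees is written $D(G)$.
In the terminology of Godsil and Sun \cite{GodsilSun}, graphs $G_1$ and $G_2$ are \emph{degree-similar via} $M$ if $M$ is an invertible matrix with
\begin{equation}\label{eq:ds}
A(G_1)M=MA(G_2), \quad D(G_1)M=MD(G_2).
\end{equation}
Such graphs are cospectral for every linear combination of these two matrices, in particular for the Laplacian and the signless Laplacian.

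The notion arose from the question of which graphs are determined by their spectra \cite{VanDamHaemers}.
Wang, Li, Lu, and Xu \cite{WangLiLuXu} found non-isomorphic graphs satisfying \eqref{eq:ds}, and Godsil and Sun \cite{GodsilSun} constructed many more.
No such pair consists of trees, by a theorem of McKay \cite{McKay}.
This leads to the same question for \emph{unicyclic} graphs, the connected graphs with exactly one cycle.

\begin{problem}[Godsil-Sun \cite{GodsilSun}]
Can two degree-similar unicyclic graphs fail to be isomorphic?
\end{problem}

Fan, Xing, Zhang, and Wang \cite{FanXingZhangWang} ruled this out for several families of unicyclic graphs, and by computer up to $20$ vertices.
Zhang and Fan \cite{ZhangFan} then settled the problem completely.
Cavaleri and Donno \cite{CavaleriDonno} have since shown that the signed analogue of their theorem fails.

\begin{theorem}[Zhang-Fan \cite{ZhangFan}]\label{thm:main}
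If $G_1$ is a unicyclic graph and $G_2$ is any graph degree-similar to $G_1$, then $G_1$ and $G_2$ are isomorphic.
\end{theorem}

To our knowledge, the proof in \cite{ZhangFan} is the only previous one.
It first runs a version of McKay's leaf-pruning algorithm over non-commutative polynomials, keeping track of the rooted tree removed at each vertex.
It then compares the two resulting colored cycles by means of a rigid closed sequence through all the vertices.
That sequence is built separately for odd length, length $2$ modulo $4$, and length $0$ modulo $4$.

In this paper we give a self-contained proof that needs none of these constructions.
We partition the vertices once, according to the nonzero entries of $M$, and prove the stronger statement that some isomorphism preserves this partition.
Every diagonal matrix that a pruning algorithm could compute is automatically constant on the parts.
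Hence nothing has to be recorded when leaves are deleted, and a plain induction replaces the algorithm.
On an even cycle the partition is automatically invariant under the antipodal map, so a straight walk along half of the cycle is enough.

Several ingredients are borrowed.
The use of the diagonal matrix $A\chi(L)A$ for a set $L$ of leaves comes from McKay's pruning \cite{McKay}; see also \cite{ZhangFan} and the treatment of forests by Lu and Li \cite{LuLi}.
Our partition refines the degree partition, with respect to which $M$ is known to be block diagonal \cite{GodsilSun,FanXingZhangWang}.
From \cite{ZhangFan} we keep the reduction to a cycle, and the idea of counting colored walks by a trace while using an antipodal step to force their direction.

The rest of the paper has two sections.
Section~\ref{sec:leaves} defines the partition and gives the induction step.
Section~\ref{sec:unicyclic} treats cycles and concludes with the proof of Theorem~\ref{thm:main}.

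\section{Leaf deletion for degree-similar graphs}\label{sec:leaves}

Let $G_1$ and $G_2$ be degree-similar via $M$.
We take their vertex sets $V_1$ and $V_2$ to be disjoint, so that $V_1$ indexes the rows of $M$ and $V_2$ its columns.
Put $V=V_1\cup V_2$, and for $\ell=1,2$ put $A_\ell=A(G_\ell)$ and $D_\ell=D(G_\ell)$.
For $w\in V$, the neighborhood $N(w)$ and the degree $\deg(w)$ refer to the graph containing $w$.
A \emph{leaf} is a vertex of degree one.

For $f\colon V\to\C$, let $\Delta_\ell(f)$ be the diagonal matrix with entries $f(w)$, $w\in V_\ell$.
When $f$ is the characteristic function of a set $U\subseteq V$, we write $\chi_\ell(U)$ for this matrix.

\subsection{The classes of a similarity matrix}
Let $\sim$ be the smallest equivalence relation on $V$ such that
\[
u\sim v \quad\text{whenever } u\in V_1,\ v\in V_2 \text{ and } M_{uv}\ne0.
\]
Its equivalence classes are the \emph{$M$-classes}.
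An isomorphism $\varphi\colon G_1\to G_2$ is \emph{$M$-compatible} if $\varphi(u)\sim u$ for every $u\in V_1$.

\begin{lemma}\label{lem:classes}
A function $f\colon V\to\C$ is constant on each $M$-class if and only if $\Delta_1(f)M=M\Delta_2(f)$.
In particular, the degree is constant on each $M$-class, and $\chi_1(U)M=M\chi_2(U)$ for each $M$-class $U$.
\end{lemma}

\begin{proof}
The $(u,v)$-entry of $\Delta_1(f)M-M\Delta_2(f)$ is $(f(u)-f(v))M_{uv}$.
\end{proof}

\subsection{Deleting a class of leaves}

\begin{proposition}\label{prop:leaves}
Let $G_1$ and $G_2$ be unicyclic graphs that are degree-similar via $M$, and let $L$ be an $M$-class containing a leaf.
Obtain $G_1'$, $G_2'$ and $M'$ by deleting the vertices, rows and columns in $L$.
Then $G_1'$ and $G_2'$ are unicyclic and degree-similar via $M'$, and every $M'$-compatible isomorphism $G_1'\to G_2'$ extends to an $M$-compatible isomorphism $G_1\to G_2$.
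\end{proposition}

\begin{proof}
By Lemma~\ref{lem:classes}, all vertices of $L$ are leaves.
Hence $G_1'$ and $G_2'$ are unicyclic.
Since a unicyclic graph has no two adjacent leaves, the neighbor of each vertex of $L$ lies outside $L$.

Put $k(w)=|N(w)\cap L|$ for $w\in V$.
An entry of $A_\ell\chi_\ell(L)A_\ell$ counts the common neighbors in $L$ of two vertices, and distinct vertices are never adjacent to the same leaf.
So this matrix is $\Delta_\ell(k)$, and
\[
\Delta_1(k)M=A_1\chi_1(L)A_1M=MA_2\chi_2(L)A_2=M\Delta_2(k).
\]
By Lemma~\ref{lem:classes}, $k$ is constant on each $M$-class.

As $L$ is an $M$-class, $M$ is the direct sum of $M'$ and the block indexed by $L$.
It follows that $M'$ is square and invertible, that the $M'$-classes are the $M$-classes other than $L$, and that $A_1M=MA_2$ restricts to $A(G_1')M'=M'A(G_2')$.
The degree function of $G_1'$ and $G_2'$ is $\deg-k$, which is constant on each class.
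The entrywise identity of Lemma~\ref{lem:classes} therefore gives $D(G_1')M'=M'D(G_2')$.

Finally, let $\varphi\colon G_1'\to G_2'$ be an $M'$-compatible isomorphism.
For each $u\in V_1\setminus L$ we have $k(u)=k(\varphi(u))$, so we may map $N(u)\cap L$ bijectively onto $N(\varphi(u))\cap L$.
These bijections extend $\varphi$ to an isomorphism $G_1\to G_2$.
It is $M$-compatible because all the added vertices belong to the single class $L$.
\end{proof}

\section{Isomorphism of degree-similar unicyclic graphs}\label{sec:unicyclic}

We begin with a standard observation, found for example in \cite{FanXingZhangWang,ZhangFan}.

\begin{lemma}\label{lem:unicyclic}
A graph degree-similar to a unicyclic graph is unicyclic.
\end{lemma}

\begin{proof}
The Laplacians $D_1-A_1$ and $D_2-A_2$ are similar.
The order, trace and nullity of a Laplacian are, respectively, the number of vertices, twice the number of edges and the number of components.
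A graph is unicyclic exactly when it is connected and has as many edges as vertices.
\end{proof}

The next lemma is the base of the induction.

\begin{lemma}\label{lem:cycle}
If two cycles $G_1$ and $G_2$ are degree-similar via $M$, then there is an $M$-compatible isomorphism $G_1\to G_2$.
\end{lemma}

\begin{proof}
The cycles have the same length $r$.
Label their vertices in cyclic order as $u_i$ and $v_i$, respectively, where $i\in\Z_r$.
Then both have adjacency matrix $A=S+S^{-1}$, where $S$ is the permutation matrix with $S_{i,i+1}=1$, and $M$ commutes with $A$.

Let $h$ be the least positive integer with $r\mid 2h$, so that $h$ is $r$ or $r/2$.
The identity
\[
S^{j+1}+S^{-j-1}=A(S^j+S^{-j})-(S^{j-1}+S^{1-j})
\]
shows that every $S^j+S^{-j}$ is a polynomial in $A$.
Hence $M$ commutes with $S^h=\frac12(S^h+S^{-h})$, which means that $M_{i+h,j+h}=M_{ij}$ for all $i,j$.
Shifting both cycles by $h$ thus preserves the pairs that generate $\sim$, and so
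\begin{equation}\label{eq:shift}
u_i\sim v_j \quad\Longrightarrow\quad u_{i+h}\sim v_{j+h}.
\end{equation}

Let $U_i$ be the $M$-class of $u_i$, and put
\[
W_\ell=\chi_\ell(U_0)A\,\chi_\ell(U_1)A\cdots\chi_\ell(U_{h-1})A\,S^{-h} \quad (\ell=1,2).
\]
By Lemma~\ref{lem:classes}, $W_1M=MW_2$, so $\tr W_1=\tr W_2$.
The trace of $W_\ell$ counts the walks of length $h$ in $G_\ell$ whose $i$-th vertex lies in $U_i$ for $0\le i<h$, and whose last vertex is the first one shifted by $h$.
In $G_1$, the walk $u_0,u_1,\dots,u_h$ is of this kind.
Therefore $G_2$ has a walk $v_{x_0},v_{x_1},\dots,v_{x_h}$ with
\[
x_h=x_0+h, \quad v_{x_i}\sim u_i \ \ (0\le i<h).
\]
Suppose that $b$ of its $h$ steps decrease the index.
Then $h-2b\equiv h\pmod r$, that is, $r\mid 2b$, and the minimality of $h$ forces $b=0$ or $b=h$.
Thus $x_i=x_0+\varepsilon i$ for a fixed sign $\varepsilon\in\{\pm1\}$.

The isomorphism $\varphi(u_i)=v_{x_0+\varepsilon i}$ now satisfies $\varphi(u_i)\sim u_i$ for $0\le i<h$.
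Since $\varepsilon h\equiv h\pmod r$, \eqref{eq:shift} gives the same for $h\le i<2h$.
As $2h\ge r$, this covers every vertex.
\end{proof}

The theorem follows by combining the two steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:unicyclic}, $G_2$ is unicyclic.
We show by induction on the total number of vertices that any two unicyclic graphs that are degree-similar via $M$ admit an $M$-compatible isomorphism.
If neither graph has a leaf, then both are cycles and Lemma~\ref{lem:cycle} applies.
Otherwise, delete the $M$-class of a leaf.
By Proposition~\ref{prop:leaves}, the induction hypothesis applies to the smaller pair, and the isomorphism it provides extends to an $M$-compatible isomorphism $G_1\to G_2$.
\end{proof}

\begin{remark}
The proof also gives a colored version of the theorem.
If $X_1$ and $X_2$ are diagonal matrices with $X_1M=MX_2$, then by Lemma~\ref{lem:classes} the isomorphism found above carries the diagonal of $X_1$ to that of $X_2$.
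For cycles, this recovers the rigidity lemma of \cite{ZhangFan}.
\end{remark}

\end{document}
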